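\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem S1}
\newtheorem*{thmB}{Theorem S2}
\newtheorem*{queA}{Question S3}
\newtheorem*{queB}{Question S4}
\newtheorem*{queC}{Question S5}
\newtheorem*{queD}{Question S6}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Q{{\mathbb Q}}
\def\E{{\cal E}}
\def\B{{\cal B}}
\def\hh{{\cal H}}
\def\pp{{\cal P}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
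\def\Lim{\operatorname{Lim}}
\def\WNH{{\it W\!N\!H}}

\title{On weakly numerically hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator $T$ on a complex Banach space is {\it weakly numerically hypercyclic} if $\{f(T^nx):n\geq0\}$ is dense in $\C$ for some vector $x$ and some functional $f$. Shkarin characterized these operators on $\C^2$ and $\C^3$. We characterize them on an arbitrary Banach space, assuming only that finitely many eigenvalues of $T^*$ have generalized eigenvectors with unbounded orbits. This includes all matrices and all compact operators.

With no assumption on the spectrum, we prove that an operator which is neither power bounded nor weakly numerically hypercyclic has an eigenvalue of maximal modulus and satisfies $\|T^n\|\asymp n^kr(T)^n$ for an integer $k$. We also construct a numerically hypercyclic operator $T$ on a Hilbert space such that neither $T^2$ nor any $rT$ with $r>0$, $r\neq1$, is weakly numerically hypercyclic. These results settle four questions of Shkarin.
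\end{abstract}

\section{Introduction}\label{s1}

All Banach spaces in this paper are complex. We write $L(X)$ for the algebra of bounded linear operators on a Banach space $X$ and $T^*\in L(X^*)$ for the dual of $T\in L(X)$. The spectrum, point spectrum and spectral radius of $T$ are $\sigma(T)$, $\sigma_p(T)$ and $r(T)$, and
$$
G_\lambda(T)=\bigcup_{k\geq1}\ker(T-\lambda I)^k .
$$
An operator $T$ is {\it algebraic} if $p(T)=0$ for a non-zero polynomial $p$, and {\it power bounded} if $\sup_n\|T^n\|<\infty$. Direct sums of operators refer to closed invariant subspaces, which may be zero. For $F\subseteq X^*$, the common kernel of the elements of $F$ is ${}^\perp F$.

We put $\Z_+=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$ and $\T=\{z\in\C:|z|=1\}$. Two numbers $z,w\in\T$ are {\it independent} if $z^kw^l=1$ with $k,l\in\Z$ forces $k=l=0$. A {\it limit point} of a complex sequence is a finite limit of a subsequence. The notation $a_n\asymp b_n$ means that $a_n/b_n$ is bounded above and away from $0$ for $n\in\N$.

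\subsection{The main concept}

A {\it weak orbit} of $T\in L(X)$ is a sequence $\{f(T^nx)\}_{n\in\Z_+}$ with $x\in X$ and $f\in X^*$. Kim, Peris and Song \cite{kps} call $T$ {\it numerically hypercyclic} if it has a weak orbit which is dense in $\C$ and satisfies $\|x\|=\|f\|=f(x)=1$. This property depends on the norm, which led Shkarin \cite{sh} to the following notion.

\begin{definition}\rm
An operator $T\in L(X)$ is {\it weakly numerically hypercyclic} if it is similar to a numerically hypercyclic operator. In this case we write $T\in\WNH(X)$.
\end{definition}

By \cite[Proposition~1.5]{sh}, $T\in\WNH(X)$ if and only if some weak orbit of $T$ is dense in $\C$. We always use this form of the definition. Weak orbits of the restriction of $T$ to a closed invariant subspace, and of the operator induced on the quotient, are weak orbits of $T$. So if $T\notin\WNH(X)$, neither of these operators is weakly numerically hypercyclic.

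\begin{definition}\rm
An eigenvalue $\lambda$ of $T$ is {\it expanding} if either $|\lambda|>1$, or $|\lambda|=1$ and $\ker(T-\lambda I)^2\neq\ker(T-\lambda I)$. The set of expanding eigenvalues is denoted by $\E(T)$.

A set $\Lambda\subseteq\C\setminus\{0\}$ is {\it rich} if it contains $\lambda_1,\lambda_2,\lambda_3$ (with $\lambda_3=\lambda_2$ allowed) such that
$$
|\lambda_1|=|\lambda_2|\geq|\lambda_3|,\quad \tfrac{\lambda_1}{\lambda_2}\ \text{is not a root of unity},\quad \tfrac{\lambda_1}{|\lambda_1|}\ \text{and}\ \tfrac{\lambda_3}{|\lambda_3|}\ \text{are independent}.
$$
\end{definition}

The set $\E(T)$ is rich exactly when one of the four conditions of \cite[Theorem~1.9]{sh} holds. The first two correspond to $|\lambda_3|=|\lambda_1|$ and the last two to $|\lambda_3|<|\lambda_1|$. Theorems~1.9, 1.13, 1.14 and~1.20 of \cite{sh} thus contain the following statements.

\begin{thmA}
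If $\E(T)$ is rich, then $T\in\WNH(X)$. The converse holds for $X=\C^2$ and $X=\C^3$.
\end{thmA}

\begin{thmB}
If $\sigma_p(T)\cap\rho\T$ is infinite for some $\rho>1$, then $T\in\WNH(X)$.
\end{thmB}

Questions 12.5--12.8 of \cite{sh} ask the following.

\begin{queA} Is $\E(T)$ rich for every $T\in\WNH(\C^n)$?\end{queA}
\begin{queB} On a reflexive space, is every operator which is not power bounded and has no eigenvalues weakly numerically hypercyclic?\end{queB}
\begin{queC} Is $\WNH(X)$ closed under taking powers?\end{queC}
\begin{queD} Is $\WNH(X)$ closed under multiplication by numbers $r\geq1$?\end{queD}

Since then, Berm\'udez, Bonilla, M\"uller and Peris \cite{bbmp} have studied these properties for $m$-isometries. Benchiheb and Ivkovi\'c \cite{bi} have studied diagonal operators and a transitive version of numerical hypercyclicity. We know of no earlier answer to any of the four questions.

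\subsection{Finite dimensional results}

The answer to Question~S3 is affirmative.

\begin{theorem}\label{fin}
Let $n\in\N$ and $T\in L(\C^n)$. Then $T\in\WNH(\C^n)$ if and only if $\E(T)$ is rich.
\end{theorem}

The obstruction to density is geometric. Call a subset of $\C=\R^2$ {\it thin} if it lies within a bounded distance of the zero set of a non-zero real polynomial in two variables. Bounded sets are thin, and so are finite unions of thin sets. The plane is not thin. Indeed, if the top homogeneous part of a polynomial does not vanish at $w$, then a disk of fixed radius centred at $sw$ contains no zero of the polynomial for large $s>0$.

\subsection{Infinite dimensional results}

Our main result extends the characterization to all Banach spaces.

\begin{theorem}\label{main}
Let $T\in L(X)$ be such that $\E(T^*)$ is finite. Then the following are equivalent.
\begin{itemize}\itemsep=-2pt
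\item[{\rm(\ref{main}.1)}] $T\notin\WNH(X)$.
\item[{\rm(\ref{main}.2)}] $\E(T^*)$ is not rich, and $T^*$ is the direct sum of an algebraic operator and a power bounded operator.
\item[{\rm(\ref{main}.3)}] The limit points of each weak orbit of $T$ form a thin set.
\end{itemize}
\end{theorem}

In particular, a compact operator $T$ is weakly numerically hypercyclic if and only if $\E(T)$ is rich. If $X$ is reflexive, then $T$ and $T^*$ have the same weak orbits, so $T^*$ may be replaced by $T$ throughout the theorem. In general it may not; see Example~\ref{dual}.

\begin{corollary}\label{pow}
If $\E(T^*)$ is finite and $T\in\WNH(X)$, then $T^m\in\WNH(X)$ and $rT\in\WNH(X)$ for all $m\in\N$ and $r\geq1$.
\end{corollary}

The next theorem needs no finiteness assumption. Its first part answers Question~S4 affirmatively and shows that reflexivity is not needed.

\begin{theorem}\label{gen}
Let $T\in L(X)$ be neither power bounded nor weakly numerically hypercyclic, and let $\rho=r(T)$.
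\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{gen}.1)}] $T$ has an eigenvalue of modulus $\rho$, and $T^*$ has an expanding eigenvalue of modulus $\rho$.
\item[{\rm(\ref{gen}.2)}] If $\rho>1$, then $T$ is the direct sum of an algebraic operator with spectrum in $\rho\T$ and an operator of spectral radius less than $\rho$.
\item[{\rm(\ref{gen}.3)}] $\|T^n\|\asymp n^k\rho^n$ for some $k\in\Z_+$.
\end{itemize}
\end{theorem}

The finiteness assumption cannot be dropped from Theorem~\ref{main}. Example~\ref{jordan} gives two operators with the same eigenvalues and the same Jordan structure, only one of which is weakly numerically hypercyclic. Nor can it be dropped from Corollary~\ref{pow}: Questions~S5 and~S6 have negative answers.

\begin{theorem}\label{cex}
There is a numerically hypercyclic operator $T$ on a separable Hilbert space such that $T^2$ is not weakly numerically hypercyclic, and $rT$ is not weakly numerically hypercyclic for any $r\in(0,\infty)\setminus\{1\}$.
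\end{theorem}

In \cite[Theorem~1.7]{sh} there is a numerically hypercyclic matrix whose square is not numerically hypercyclic. By Corollary~\ref{pow}, that square is still similar to a numerically hypercyclic matrix, and no example as in Theorem~\ref{cex} exists in finite dimensions.

\subsection{The structure}

Theorem~\ref{fin} is proved in Section~\ref{s2}. In Section~\ref{s3} we produce eigenvalues from the absence of dense weak orbits. Section~\ref{s4} contains the proofs of Theorems~\ref{gen} and~\ref{main} and of Corollary~\ref{pow}. The operator of Theorem~\ref{cex} is constructed in Section~\ref{s5}, which is independent of Sections~\ref{s2}--\ref{s4}. Section~\ref{s6} contains the two examples and describes what is left open.

\section{Proof of Theorem~\ref{fin}}\label{s2}

\begin{lemma}\label{curve}
Let $F(t,\theta)=\sum_{j=1}^m p_j(t)R_j^te^{iq_j\theta}$, where $p_j\in\C[t]$, $R_j>0$ and $q_j\in\Z$. There is a non-zero real polynomial in two variables which vanishes at every limit point of every sequence $\{F(n,\theta_n)\}$ with $\theta_n\in\R$.
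\end{lemma}

\begin{proof}
Let ${\cal R}$ be the real linear span of the functions $t^kR^t$ with $k\in\Z_+$ and $R>0$. These monomials are totally ordered by their growth as $t\to+\infty$, so ${\cal R}$ is an integral domain. Let $q=\max|q_j|$. The $\binom{d+2}{2}$ functions $(\re F)^a(\im F)^b$ with $a+b\leq d$ are ${\cal R}$-linear combinations of the $2qd+1$ functions $1$, $\cos l\theta$, $\sin l\theta$, where $1\leq l\leq qd$. For large $d$ they are therefore linearly dependent over ${\cal R}$:
$$
\sum_{a+b\leq d}c_{a,b}(t)\,(\re F(t,\theta))^a(\im F(t,\theta))^b=0\quad\text{for all $t,\theta\in\R$},
$$
where the $c_{a,b}\in{\cal R}$ are not all zero. Divide this identity by the fastest growing monomial occurring in the $c_{a,b}$. The new coefficients have finite limits as $t\to+\infty$, not all zero. These limits are the coefficients of the required polynomial.
\end{proof}

\begin{proposition}\label{thin}
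Let $\Lambda\subset\C\setminus\{0\}$ be finite and not rich, and let
$$
u(n)=\sum_{\lambda\in\Lambda}p_\lambda(n)\lambda^n+O(1),\quad\text{where $p_\lambda\in\C[t]$}.
$$
Then the limit points of $u$ form a thin set.
\end{proposition}

\begin{proof}
Adding a bounded sequence does not affect the conclusion, so we may omit the term $O(1)$. Choose $m\in\N$ such that the numbers $(\lambda/|\lambda|)^m$, $\lambda\in\Lambda$, generate a torsion-free group. It suffices to consider one residue $j$ modulo $m$. Write
$$
u(mn+j)=\sum_{\mu\in M}\widetilde p_\mu(n)\mu^n,\quad\text{where $M\subseteq\{\lambda^m:\lambda\in\Lambda\}$ and all $\widetilde p_\mu\neq0$}.
$$
If $M$ is empty or has a single element of maximal modulus, this sequence is bounded or tends to infinity.

Otherwise let $\lambda_1^m$ and $\lambda_2^m$ be distinct elements of $M$ of maximal modulus. By the choice of $m$, the ratio $\lambda_1/\lambda_2$ is not a root of unity. We may thus assume that $z=\lambda_1/|\lambda_1|$ is not a root of unity. Let $\lambda_3\in\Lambda$ and $\lambda_3^m\in M$. Since $\Lambda$ is not rich, $z$ and $\lambda_3/|\lambda_3|$ are not independent, so some non-zero power of $\lambda_3/|\lambda_3|$ is a power of $z$. Hence the numbers $\mu/|\mu|$, $\mu\in M$, generate a finitely generated torsion-free group of rank one. Such a group is cyclic. If $e^{i\theta}$ is its generator, then $u(mn+j)=F(n,n\theta)$ with $F$ as in Lemma~\ref{curve}, and that lemma applies.
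\end{proof}

By the Jordan normal form, every weak orbit of $T\in L(\C^n)$ has the shape considered in Proposition~\ref{thin}, with $\Lambda=\E(T)$. So $T\notin\WNH(\C^n)$ if $\E(T)$ is not rich. The converse is in Theorem~S1, and Theorem~\ref{fin} is proved.

\section{Eigenvalues of maximal modulus}\label{s3}

The first part of the next lemma is essentially a special case of \cite[Lemma~6.2]{sh}. The second is a version of \cite[Lemma~6.1]{sh} that does not require weak convergence. We include short proofs of both.

\begin{lemma}\label{baire}
Let $Y$ and $Z$ be Banach spaces.
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{baire}.1)}] Let $b_n$ be bounded bilinear forms on $Y\times Z$ such that $\|b_n\|\to\infty$ and $b_n(y,z)=o(\|b_n\|)$ for all $y,z$. Then $\{b_n(y,z):n\in\N\}$ is dense in $\C$ for some $y,z$.
\item[{\rm(\ref{baire}.2)}] Let $\phi_n\in Z^*$ be such that $\|\phi_n\|\to\infty$ and $\{\phi_n/\|\phi_n\|\}$ has no norm convergent subsequence. Then $\{\phi_n(z):n\in\N\}$ is dense in $\C$ for some $z$.
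\end{itemize}
\end{lemma}

\begin{proof}
By the Baire theorem, it is enough to find a Banach space of arguments in which, for each $w\in\C$, the points sent to $w$ by at least one of the maps form a dense set.

For (\ref{baire}.1) we use $Y\times Z$. Take unit vectors $y_n,z_n$ with $|b_n(y_n,z_n)|\geq\|b_n\|/2$. Given $y,z,w$, the two roots of the polynomial $\zeta\mapsto b_n(y+\zeta y_n,z+\zeta z_n)-w$ have product $(b_n(y,z)-w)/b_n(y_n,z_n)$. This tends to $0$, and hence so does the smaller root.

For (\ref{baire}.2), let $\psi$ be a weak$^*$ cluster point of $\psi_n=\phi_n/\|\phi_n\|$. We use the space $Z_0=\ker\psi$. The norm of $\psi_n|_{Z_0}$ is the distance from $\psi_n$ to $\C\psi$. It is bounded away from $0$ for large $n$, since otherwise $\{\psi_n\}$ would have a convergent subsequence. So there are $c>0$ and unit vectors $z_n\in Z_0$ with $|\psi_n(z_n)|\geq c$ for large $n$. If $z\in Z_0$, then $\phi_n$ takes the value $w$ at $z+\zeta_nz_n$, where $\zeta_n=(w-\phi_n(z))/\phi_n(z_n)$. Since $\liminf|\psi_n(z)|=0$, we have $\liminf|\zeta_n|=0$.
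\end{proof}

In the rest of this section, $T\notin\WNH(X)$ and $S$ is either $T$ or $T^*$.

\begin{lemma}\label{props}
The operator $S$ has the following properties.
\begin{itemize}\itemsep=-2pt
\item[{\rm(P1)}] If $\|S^{n_i}x\|\to\infty$, then $\{S^{n_i}x/\|S^{n_i}x\|\}$ has a norm convergent subsequence.
\item[{\rm(P2)}] If $Y$ is a closed invariant subspace and $\|S^{n_i}|_Y\|\to\infty$, then the vectors $y\in Y$ with $\|S^{n_i}y\|=o(\|S^{n_i}|_Y\|)$ are not dense in $Y$.
\item[{\rm(P3)}] For each $\rho\geq1$ there is $m\in\N$ such that $G_\lambda(S)=\ker(S-\lambda I)^m$ for all $\lambda\in\rho\T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=X^*$ if $S=T$, and $Z=X$ if $S=T^*$. The space on which $S$ acts embeds isometrically into $Z^*$, and the sequences $\langle S^ny,z\rangle$ with $z\in Z$ are weak orbits of $T$. Thus (P1) follows from (\ref{baire}.2), and (P2) from (\ref{baire}.1).

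Suppose that (P3) fails, and let $Y$ be the closed span of the spaces $G_\lambda(S)$, $\lambda\in\rho\T$. Then $\rho^{-n}\|S^n|_Y\|$ grows faster than every power of $n$. But $\rho^{-n}\|S^ny\|$ grows at most polynomially for $y$ in a dense subspace of $Y$. This contradicts (P2).
\end{proof}

For a vector $x$ with unbounded orbit, let $K_x$ be the set of norm limits of sequences $S^{n_i}x/\|S^{n_i}x\|$ with $\|S^{n_i}x\|\to\infty$. By (P1), $K_x$ is a non-empty compact set of unit vectors. If $y\in K_x$ and $S^jy\neq0$, then $S^jy/\|S^jy\|\in K_x$. In particular, the closed span of $K_x$ is invariant.

\begin{lemma}\label{rise}
Let $\theta\geq1$ and suppose that $b_n=\theta^{-n}\|S^nx\|$ is unbounded. Then there are $n_i$ such that $b_{n_i}\to\infty$ and $S^{n_i}x/\|S^{n_i}x\|\to y$, where $\|S^jy\|\geq\theta^j$ for all $j\in\Z_+$.
\end{lemma}

\begin{proof}
Choose $C>1$ with $b_{n+1}\leq Cb_n$ for all $n$. For an integer $i\geq b_0$, choose $m$ with $b_m>C^{i+1}i$, and let $n_i$ be the largest $n<m$ with $b_n\leq Ci$. Then $b_{n_i}>i$ and $m-n_i>i$. Consequently $b_{n_i+j}\geq b_{n_i}$ for $0\leq j\leq i$. It remains to pass to a subsequence using (P1).
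\end{proof}

We need the following consequence of the Jacobs--de Leeuw--Glicksberg decomposition; see \cite[Chapter~16]{efhn}. If all orbits of an operator are relatively compact and some orbit is bounded away from $0$, then the operator has an eigenvalue in $\T$.

\begin{proposition}\label{eig}
Suppose that $T$ is not power bounded, and let $\rho=r(T)$. Then, for some $x$, the closed span of $K_x$ contains an eigenvector of $S$ whose eigenvalue has modulus $\rho$.
\end{proposition}

\begin{proof}
By the Banach--Steinhaus theorem we can choose $x$ so that $\|S^nx\|$ is unbounded if $\rho=1$, and $n\rho^{-n}\|S^nx\|$ is unbounded if $\rho>1$. Apply Lemma~\ref{rise} with $\theta=1$ in the first case and with $\theta\uparrow\rho$ in the second. Since $K_x$ is compact, we find that the compact set
$$
P=\{y\in K_x:\|S^jy\|\geq\rho^j\ \text{for all}\ j\in\Z_+\}
$$
is non-empty. By compactness and Zorn's lemma, among the closed invariant subspaces of the closed span of $K_x$ which meet $P$ there is a minimal one, say $Y$. Every $y\in P\cap Y$ is then cyclic for $S|_Y$. Put $v_n=\|S^n|_Y\|$. We claim that for some $c>0$,
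\begin{equation}\label{lower}
\|S^ny\|\geq cv_n\quad\text{for all $y\in P\cap Y$ and $n\in\Z_+$}.
\end{equation}
If not, there are $y_i\to y$ in $P\cap Y$ and integers $n_i$ with $\|S^{n_i}y_i\|/v_{n_i}\to0$. Since $\|S^{n_i}y_i\|\geq1$, we have $v_{n_i}\to\infty$. Also $\|S^{n_i}y\|=o(v_{n_i})$, and the same holds with $p(S)y$ in place of $y$ for every polynomial $p$. This contradicts (P2).

Fix $y\in P\cap Y$ and put $b_n=\rho^{-n}\|S^ny\|\geq1$. We show that $\{b_n\}$ is bounded. Otherwise, Lemma~\ref{rise} gives $y'\in P\cap Y$ and $n\in\N$ such that $b_n>2/c$ and $S^ny/\|S^ny\|$ is within $c/2$ of $y'$. By (\ref{lower}) applied to $y'$,
$$
v_{n+j}\geq\|S^{n+j}y\|\geq\tfrac c2\,v_j\|S^ny\|=\tfrac c2\,b_n\rho^nv_j\quad\text{for all $j\in\Z_+$}.
$$
Iterating, we get $r(S|_Y)^n\geq\frac c2b_n\rho^n>\rho^n$, which is impossible.

By (\ref{lower}), the operator $U=\rho^{-1}S|_Y$ is now power bounded. The $U$-orbit of $y$ lies in the compact set $[1,\sup b_n]\cdot K_x$, which does not contain $0$. Since $y$ is cyclic, all orbits of $U$ are relatively compact. Hence $U$ has an eigenvalue in $\T$.
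\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{gen}}\label{s4}

\subsection{Functionals with bounded orbits}

In this subsection $T\notin\WNH(X)$, $S=T^*$ and $G_\lambda=G_\lambda(S)$. Let
$$
\B=\{f\in X^*:\sup\nolimits_n\|S^nf\|<\infty\}.
$$
By (P2), $S$ is power bounded on the norm closure of $\B$. So $\B$ is norm closed, and for some $C$ its unit ball is $\{f:\|f\|\leq1,\ \|S^nf\|\leq C\ \text{for all $n$}\}$. This ball is weak$^*$ closed, and so is $\B$ by the Krein--\v Smulian theorem. Therefore $X_1={}^\perp\B$ is a closed $T$-invariant subspace with
$$
X_1^*=X^*/\B\quad\text{and}\quad(X/X_1)^*=\B.
$$

Fix a Banach limit $\Lim$. For a bounded sequence $\{f_n\}$ of functionals, $\Lim f_n$ is the functional $x\mapsto\Lim f_n(x)$. For $\lambda\in\T$, the formula $M_\lambda f=\Lim\lambda^{-n}S^nf$ defines a bounded projection of $\B$ onto $\ker(S-\lambda I)$, and $M_\lambda S=SM_\lambda=\lambda M_\lambda$ on $\B$.

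\begin{lemma}\label{divide}
Let $p$ be a non-zero polynomial with no zeros in the open unit disk. If $p(S)f\in\B$, then $f\in\B+\sum_{p(\lambda)=0}G_\lambda$.
\end{lemma}

\begin{proof}
We use induction on the degree of $p$. Since $S-\lambda I$ maps $G_\mu$ onto itself for $\mu\neq\lambda$, it suffices to prove the following: if $|\lambda|\geq1$ and $(S-\lambda I)f\in G_\lambda+\B$, then $f\in G_\lambda+\B$. For $|\lambda|>1$ this is clear, because $S-\lambda I$ is invertible on $\B$.

Let $|\lambda|=1$ and $U=\lambda^{-1}S$. Write $(U-I)f=g+b$ with $g\in G_\lambda$ and $b\in\B$. Replacing $g$ and $b$ by $g+M_\lambda b$ and $b-M_\lambda b$, we may assume that $b$ lies in the closed invariant subspace $\B_0=\ker M_\lambda$. Then so do the sums $s_n=\sum_{j<n}U^jb$. We claim that these sums are bounded.

The span $F$ of the orbit of $g$ is finite dimensional. An element of $G_\lambda\cap\B$ is fixed by $U$, and hence by $M_\lambda$, so $F\cap\B_0=\{0\}$. Thus the quotient map $\pi:X^*\to X^*/F=({}^\perp F)^*$ is bounded below on $\B_0$. Moreover, $\pi(U^nf)=\pi f+\pi s_n$. Suppose that $\|s_{n_i}\|\to\infty$, and apply (P1) to the dual of $T|_{{}^\perp F}$. It shows that a subsequence of $s_{n_i}/\|s_{n_i}\|$ converges in norm to a unit vector $\psi\in\B_0$. Since $(U-I)s_n=U^nb-b$ is bounded, $U\psi=\psi$. Hence $\psi=M_\lambda\psi=0$, a contradiction.

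Now we use the classical way of solving a coboundary equation: put $\chi=\Lim s_n$. Then $U\chi=\chi-b$ and $U^n\chi=\chi-s_n$. So $\chi\in\B$ and $(U-I)(f+\chi)=g$, which gives $f+\chi\in G_\lambda$.
\end{proof}

\begin{lemma}\label{empty}
If $\E(T^*)=\varnothing$, then $T$ is power bounded.
\end{lemma}

\begin{proof}
Suppose it is not. Proposition~\ref{eig} for $T^*$ gives $r(T)=1$. Since $G_\lambda\subseteq\B$ for all $\lambda\in\T$, Lemma~\ref{divide} shows that the operator induced by $S$ on $X^*/\B$ has no eigenvalue in $\T$. This operator is the dual of $T_1=T|_{X_1}$, and $r(T_1)\leq1$. By Proposition~\ref{eig}, $T_1$ is power bounded.

On the other hand, Proposition~\ref{eig} for $T$ gives $\lambda\in\T$ and $e\neq0$ in the closed span of some $K_x\subset X$, with $Te=\lambda e$. Every element of $\B$ vanishes on $K_x$, so $e\in X_1$. Take $g\in X_1^*$ with $g(e)=1$. Then $\Lim\lambda^{-n}T_1^{*n}g$ equals $1$ at $e$, and it is an eigenvector of $T_1^*$ with eigenvalue $\lambda$. This is a contradiction.
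\end{proof}

\subsection{Proof of Theorem~\ref{gen}}

Statement (\ref{gen}.1) follows from Proposition~\ref{eig} and, when $\rho=1$, from Lemma~\ref{empty}.

Let $\rho>1$. By Theorem~S2 and (P3), the sum $N$ of the spaces $G_\lambda(T)$ with $|\lambda|=\rho$ equals $\ker p(T)$ for a polynomial $p$ with zeros in $\rho\T$. If $|\mu|=\rho$ and $(T-\mu I)x\in N$, then $(T-\mu I)p(T)x=0$ and so $x\in N$. Thus the operator induced on $X/N$ has no eigenvalue in $\rho\T$. By Proposition~\ref{eig}, its spectral radius is less than $\rho$. The union of its spectrum and $\sigma(T|_N)$ contains $\sigma(T)$. Hence $\sigma(T)\cap\rho\T$ is a finite set of isolated points of $\sigma(T)$. The corresponding Riesz projection is the identity on $N$ and induces $0$ on $X/N$, so its range is $N$. This proves (\ref{gen}.2), and also (\ref{gen}.3) for $\rho>1$.

To treat $\rho=1$, we prove the following by induction on $k$:
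\begin{quote}
if $T\notin\WNH(X)$, $r(T)\leq1$ and $G_\lambda(T^*)=\ker(T^*-\lambda I)^{k+1}$ for all $\lambda\in\T$, then $\|T^n\|=O(n^k)$.
\end{quote}
The case $k=0$ is Lemma~\ref{empty}. Let $k\geq1$. If $\lambda\in\T$ and $(T^*-\lambda I)^mf\in\B$, then $f\in G_\lambda(T^*)+\B$ by Lemma~\ref{divide}, and so $(T^*-\lambda I)^kf\in\B$. The induction hypothesis therefore gives $\|T^n|_{X_1}\|=O(n^{k-1})$. The operator induced on $X/X_1$ is power bounded, because its dual is $T^*|_\B$. So there is $C$ such that, for each $x$, we can choose $x_j\in T^jx+X_1$ with $x_0=x$ and $\|x_j\|\leq C\|x\|$. In the identity
$$
T^nx=x_n+\sum_{j<n}T^{n-1-j}(Tx_j-x_{j+1})
$$
all the vectors $Tx_j-x_{j+1}$ lie in $X_1$. Thus $\|T^n\|=O(n^k)$, and the induction is complete.

Now let $T$ be as in the theorem, with $\rho=1$. By (P3) there is a least $k$ satisfying the above hypothesis, and $k\geq1$ by (\ref{gen}.1). Then $T^*$ has a Jordan chain of length $k+1$ at a point of $\T$, which gives the lower bound in $\|T^n\|\asymp n^k$. \qed

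\subsection{Proof of Theorem~\ref{main}}

We first observe that, for every $T\in L(X)$,
\begin{equation}\label{richdual}
\text{if $\E(T^*)$ is rich, then $T\in\WNH(X)$}.
\end{equation}
Indeed, there is a finite dimensional $T^*$-invariant subspace $F$ such that $\E(T^*|_F)$ is rich. The operator induced by $T$ on $X/{}^\perp F$ has the same Jordan form as $T^*|_F$, so Theorem~S1 applies to it.

Assume (\ref{main}.1), and write $S=T^*$ and $\E=\E(S)$. By (\ref{richdual}), $\E$ is not rich. By (P3),
$$
N=\sum_{\lambda\in\E}G_\lambda(S)=\ker p(S)
$$
for a non-zero polynomial $p$ with zeros in $\E$. Let $Z$ be the closure of $p(T)X$, so that $Z^*=X^*/N$. If $(S-\mu I)^jf\in N$, then $f\in N+G_\mu(S)$. It follows that the dual of $T|_Z$ has no expanding eigenvalues. By Lemma~\ref{empty}, $T|_Z$ is power bounded. So the operators $T^np(T)$ are uniformly bounded, and $p(S)X^*\subseteq\B$. Lemma~\ref{divide} now yields $X^*=N+\B$.

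The intersection $N\cap\B$ is the sum of the spaces $\ker(S-\lambda I)$ with $\lambda\in\E\cap\T$. Thus $M=\sum_{\lambda\in\E\cap\T}M_\lambda$ is a bounded projection of $\B$ onto $N\cap\B$, and it commutes with $S$. Consequently $X^*=N\oplus\ker M$, where $S$ is algebraic on $N$ and power bounded on $\ker M$. This proves (\ref{main}.2).

If (\ref{main}.2) holds, every weak orbit of $T$ has the shape considered in Proposition~\ref{thin}, with $\Lambda=\E(T^*)$. This gives (\ref{main}.3). Finally, (\ref{main}.3) implies (\ref{main}.1), because $\C$ is not thin. \qed

\subsection{Proof of Corollary~\ref{pow}}

The set $\E(T^{*m})$ consists of $m$-th powers of elements of $\E(T^*)$, so it is finite. Each weak orbit of $T$ splits into $m$ weak orbits of $T^m$. Hence, if $T^m\notin\WNH(X)$, then (\ref{main}.3) holds for $T^m$ and therefore for $T$. So $T\notin\WNH(X)$.

Next, suppose that $r>1$ and $rT\notin\WNH(X)$. Since $r\E(T^*)\subseteq\E(rT^*)$, (\ref{richdual}) shows that $\E(T^*)$ is not rich. If $r(T)\geq1$, then (\ref{gen}.2) applied to $rT$ splits off an algebraic summand of $T$ and leaves a summand of smaller spectral radius. We repeat this as long as the remaining summand has spectral radius at least $1$. Every eigenvalue of modulus greater than $1$ that is split off belongs to the finite set $\E(T^*)$, so the process stops. Thus (\ref{main}.2) holds and $T\notin\WNH(X)$. \qed

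\section{Proof of Theorem~\ref{cex}}\label{s5}

We construct an operator $T_0$ which has a weak orbit dense in a half-plane, while the limit points of each of its weak orbits lie in some half-plane. Then we take $T=-T_0$. The relevant quantity will be a sum $a^2+b$, where $a$ and $b$ come from weak orbits of two block diagonal operators. The blocks are arranged so that this sum can fail to grow exponentially only if it has constant sign.

\subsection{Exponential sums}

For $\epsilon>0$, let $\hh_\epsilon$ be the Hilbert space of entire functions with
$$
\|h\|_\epsilon^2=\sum_{l=0}^\infty|h^{(l)}(0)|^2\epsilon^{-2l}<\infty .
$$
Differentiation $D$ has norm $\epsilon$ on $\hh_\epsilon$, and $e^{tD}$ is translation by $t$. In particular $|h(t)|\leq e^{\epsilon|t|}\|h\|_\epsilon$.

For a finite set $\Gamma\subset(0,\epsilon)$, let $E(\Gamma)$ be the span of the functions $e^{\gamma t}$, $\gamma\in\Gamma$. Let $V(\Gamma,\epsilon)$ be the restriction of $e^D$ to $E(\Gamma)\subset\hh_\epsilon$. The weak orbit of $V(\Gamma,\epsilon)$ given by a pair $(h,f)$ is $\{\alpha(n)\}$, where
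$$
\alpha(t)=f(e^{tD}h),\quad \alpha\in E(\Gamma),\quad |\alpha(t)|\leq\|h\|_\epsilon\|f\|e^{\epsilon|t|}.
$$
Conversely, every $\alpha\in E(\Gamma)$ arises from a pair with $\|h\|_\epsilon,\|f\|\leq\|\alpha\|_\epsilon^{1/2}$: take multiples of $\alpha$ and of the evaluation at $0$. For an exponential sum $h$, we denote by $[h]_\Omega$ the sum of its terms with exponents in $\Omega$.

Let $Q$ be the weighted backward shift on $\ell^2(\Z_+)$ given by $Qe_0=0$ and $Qe_k=e_{k-1}/k$. It is quasinilpotent. The exponential of a weighted backward shift with bounded non-zero weights has a dense orbit; see \cite{dsw} or \cite[Section~8.1]{gp}. Fix $x_0$ with a dense orbit under $e^{2Q}$, and put
$$
H(t)=\|e^{tQ}x_0\|^2\quad(t\in\R),\qquad\omega_n=2\|e^{-nQ}\|^2 .
$$
Both $\{H(2n)\}$ and $\{H(2n+1)\}$ are dense in $[0,\infty)$. Also $\omega_n\geq2$ and $\omega_n^{1/n}\to1$.

Let $\pp_j$ be the set of functions $g:\R\to(0,\infty)$ such that
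$$
g(t)<\omega_n\,g(t+n)\quad\text{for all $t\in\R$ and $1\leq n\leq j$}.
$$
This set is invariant under translations and contains all positive increasing functions.

\begin{lemma}\label{approx}
Let $j\in\N$ and $\epsilon>0$. If $\eta>0$ is small enough, and $\lambda>0$ is small enough in terms of $\eta$, then there is a non-empty finite set $J\subset\N$ such that
$$
h(t)=2\eta^2\sum_{k\in J}(-1)^ke^{(10k+3)\lambda t}
$$
belongs to $\pp_j$, has all its exponents below $\epsilon/8$, and satisfies $\|h-H\|_\epsilon<2^{-j}$.
\end{lemma}

\begin{proof}
For $Q'$ close to $Q$ we have $\|Q'^i\|\leq C(\epsilon/4)^i$ for all $i$, with $C$ independent of $Q'$. The $l$-th derivative of $g(t)=\|e^{tQ'}x\|^2$ at $0$ is $\sum_i\binom li\langle Q'^ix,Q'^{l-i}x\rangle$. So $g$ extends to an element of $\hh_\epsilon$ which depends continuously on $(Q',x)$. In particular $H\in\hh_\epsilon$.

Take $x\neq0$ finitely supported and close to $x_0$. Let $Q'-Q$ be a small diagonal operator with distinct positive entries. Then $x$ is a finite sum of eigenvectors of $Q'$ with small positive eigenvalues. Thus we can arrange that
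$$
g(t)=\sum_{i=1}^mc_ie^{\nu_it},\quad c_i\in\R\setminus\{0\},\quad0<\nu_1<\dots<\nu_m<\epsilon/8,\quad\|g-H\|_\epsilon<2^{-j}.
$$
We can also arrange that $\|e^{-nQ'}\|^2<\omega_n$ for $n\leq j$, and then $g\in\pp_j$. Since $g>0$ on $\R$, both $c_1$ and $c_m$ are positive.

Replace each term $c_ie^{\nu_it}$ by a group of $\lfloor|c_i|/(2\eta^2)\rfloor$ distinct terms $2\eta^2(-1)^ke^{(10k+3)\lambda t}$, having the sign of $c_i$ and exponents within $\eta$ of $\nu_i$. This is possible when $\lambda$ is small enough. Call the result $h$. As $\eta\to0$, $h$ tends to $g$ in $\hh_\epsilon$ and locally uniformly, whatever the choices.

It remains to check that $h$ and the functions $\omega_nh(t+n)-h(t)$, $1\leq n\leq j$, are positive for small $\eta$. In each of them, the coefficients in the $i$-th group have the sign of $c_i$, and their sum has a non-zero limit as $\eta\to0$. So there is $t_0$, independent of small $\eta$, such that the first group dominates for $t\leq-t_0$ and the last group dominates for $t\geq t_0$. On $[-t_0,t_0]$, positivity follows from uniform convergence and $g\in\pp_j$.
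\end{proof}

\subsection{The blocks}

Let $\epsilon_j=2^{-j}$. For $j=1,2,\dots$ we apply Lemma~\ref{approx} with $\epsilon=\epsilon_{j+1}$ to obtain $\eta_j$, $\lambda_j$, $J_j$ and $h_j$. With $N_j=\max J_j$, put
\begin{align*}
\Gamma_j&=\lambda_j\bigl(\{1,3,5,11\}\cup\{10k:1\leq k\leq N_j\}\bigr),&
\Omega_j&=\lambda_j\{10k+3:k\in J_j\},\\
\Phi_j&=\lambda_j\bigl(\{6\}\cup\{10k+1:2\leq k\leq N_j\}\bigr),&
\Theta_j&=(\Gamma_j+\Gamma_j)\setminus(\Phi_j\cup\Omega_j).
\end{align*}
Let $\Omega_0=\varnothing$ and $\Gamma_{<j}=\bigcup_{i<j}\Gamma_i$. We make the choices inductively so that $\eta_j\leq2^{-j}/(1+\#\Gamma_{<j})$ and the $\lambda_j$ are linearly independent over $\Q$. Then $\max\Gamma_j<\epsilon_{j+1}/8$, and all the sets
\begin{equation}\label{disj}
\Gamma_j+\Gamma_j\quad(j\in\N),\qquad\gamma+\Gamma_j\quad(j\in\N,\ \gamma\in\Gamma_{<j})
\end{equation}
are pairwise disjoint.

\begin{lemma}\label{filter}
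Let $\alpha\in E(\Gamma_j)$ be real on $\R$ and satisfy $[\alpha^2]_{\Phi_j}=0$. Then $[\alpha^2]_{\Omega_j}$ is a real multiple of an element of $\pp_j$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$ and $\alpha=\sum_m a_me^{m\lambda t}$. By considering residues modulo $10$, we see that the hypothesis means
\begin{equation}\label{quad}
a_3^2+2a_1a_5=0,\qquad a_1a_{10k}+a_{11}a_{10(k-1)}=0\quad(2\leq k\leq N_j),
\end{equation}
and that
$$
[\alpha^2]_{\Omega_j}=2a_3\sum_{k\in J_j}a_{10k}e^{(10k+3)\lambda t}.
$$
If $a_3=0$, this is zero. Otherwise $a_1\neq0$ and $a_{10k}=\tau^{k-1}a_{10}$, where $\tau=-a_{11}/a_1$. If $\tau\geq0$, the sum is a multiple of a positive increasing function. If $\tau=-e^{10\lambda s}$ with $s\in\R$, it is a multiple of $h_j(t+s)$.
\end{proof}

Consider the following orthogonal sums, whose norms are at most $e$:
$$
A=\bigoplus_jV(\Gamma_j,\epsilon_j),\qquad
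B=\bigoplus_jV(\Omega_{j-1}\cup\Theta_j,\epsilon_j)\ \oplus\ \bigoplus_j\bigoplus_{\gamma\in\Gamma_{<j}}e^\gamma V(\Gamma_j,\epsilon_j).
$$
The weak orbits of $A$ and $B$ are the values at $t\in\Z_+$ of series
\begin{equation}\label{ab}
a=\sum_j\alpha_j,\qquad b=\sum_j\beta_j+\sum_j\sum_{\gamma\in\Gamma_{<j}}e^{\gamma t}\beta_{\gamma,j},
\end{equation}
where $\alpha_j,\beta_{\gamma,j}\in E(\Gamma_j)$ and $\beta_j\in E(\Omega_{j-1}\cup\Theta_j)$. By the Cauchy--Schwarz inequality, the numbers $\sup_{t\geq0}e^{-\epsilon_jt}|\phi(t)|$, where $\phi$ runs through all the $\alpha_j$, $\beta_j$ and $\beta_{\gamma,j}$, have a finite sum. We call series (\ref{ab}) with this property {\it admissible}. They are $O(e^t)$ as $t\to+\infty$, and their real and imaginary parts are admissible. Conversely, (\ref{ab}) gives weak orbits of $A$ and $B$ whenever the norms $\|\phi\|_{\epsilon_j}$ have a finite sum. We write $a_\gamma$ for the coefficient of $e^{\gamma t}$ in $a$.

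\begin{lemma}\label{tri}
Let $a$ and $b$ be real admissible series, and let $w=a^2+b$. Then one of the following holds:
\begin{itemize}\itemsep=-2pt
\item[{\rm(i)}] $w(n)=0$ for all $n\in\Z_+$;
\item[{\rm(ii)}] $w(n)\sim ce^{\mu n}$ for some $c\neq0$ and $\mu>0$;
\item[{\rm(iii)}] $w(n)$ is eventually of one sign and $|w(n)|^{1/n}\to1$.
\end{itemize}
Each of the functions $a$ and $b$ satisfies {\rm(i)} or {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $w_N$ be the expression $a^2+b$ with all terms of index $j>N$ removed from (\ref{ab}). For $t\geq0$,
\begin{equation}\label{split}
w=w_N+\sum_{\gamma\in\Gamma_{<N+1}}e^{\gamma t}\sum_{j>N}(2a_\gamma\alpha_j+\beta_{\gamma,j})+R_N,\qquad|R_N(t)|\leq\kappa_Ne^{2\epsilon_Nt},
\end{equation}
where $\kappa_N\to0$. Here $R_N$ collects the terms which involve only indices greater than $N$.

For each $\mu$, the coefficient of $e^{\mu t}$ in $w_N$ is eventually constant; call its value $c_\mu$. Since the sets (\ref{disj}) are disjoint, we have the following facts.
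\begin{itemize}\itemsep=-2pt
\item The coefficients of $e^{\gamma t}(2a_\gamma\alpha_j+\beta_{\gamma,j})$ are the numbers $c_\mu$ with $\mu\in\gamma+\Gamma_j$.
\item The coefficients of $[\alpha_j^2]_{\Phi_j}$ are the numbers $c_\mu$ with $\mu\in\Phi_j$.
\item The difference $w_N-[\alpha_N^2]_{\Omega_N}$ is the sum of $c_\mu e^{\mu t}$ over $\mu\in(\Gamma_{<N+1}+\Gamma_{<N+1})\setminus\Omega_N$.
\end{itemize}
The set $\Gamma=\bigcup_j\Gamma_j$ can be listed as a decreasing sequence with limit $0$. Hence every non-empty subset of $\Gamma$ or of $\Gamma+\Gamma$ has a largest element.

Suppose that some $c_\mu$ is non-zero, and take the largest such $\mu$. Let $\gamma^*$ be the largest element of $\Gamma$ below $\mu$. Choose $N$ so large that $\mu\in\Gamma_{<N+1}+\Gamma_{<N+1}$, $2\epsilon_N<\mu$ and $\gamma^*+\epsilon_N<\mu$. Then $w_N\sim c_\mu e^{\mu t}$. In the double sum of (\ref{split}), the terms with $\gamma\geq\mu$ vanish, and the others add up to $O(e^{(\gamma^*+\epsilon_N)t})$. So (ii) holds.

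Suppose now that all $c_\mu$ are zero. Then (\ref{split}) reads $w=[\alpha_N^2]_{\Omega_N}+R_N$. Hence $w=O(e^{2\epsilon_Nt})$ for every $N$. Moreover, by Lemma~\ref{filter}, $w$ is the pointwise limit on $[0,\infty)$ of real multiples of elements of $\pp_N$. It follows that $w$ does not change sign, and that $|w(m)|\leq\omega_n|w(m+n)|$ for all $m\in\Z_+$ and $n\in\N$. Since $\omega_n^{1/n}\to1$, either (i) or (iii) holds.

If all $\alpha_j$ are zero, the last case gives $w=0$. This proves the assertion about $b$. Finally, if some $a_\gamma$ is non-zero and $\gamma$ is the largest such exponent, then $a\sim a_\gamma e^{\gamma t}$, because $\sum_{j>N}\alpha_j=O(e^{\epsilon_Nt})$.
\end{proof}

\begin{lemma}\label{design}
There are real series {\rm(\ref{ab})} which give weak orbits of $A$ and $B$ and satisfy $a^2+b=H$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Writing $y=e^{\lambda_jt}$, put
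$$
\alpha_j=\eta_j\Bigl(y+y^3-\tfrac12y^5+y^{11}+\sum_{k=1}^{N_j}(-1)^ky^{10k}\Bigr).
$$
These coefficients satisfy (\ref{quad}), and $[\alpha_j^2]_{\Omega_j}=h_j$. So, with $h_0=0$, we may define
$$
\beta_j=h_j-h_{j-1}-\alpha_j^2\in E(\Omega_{j-1}\cup\Theta_j),\qquad\beta_{\gamma,j}=-2a_\gamma\alpha_j .
$$
An alternating sum with non-decreasing terms is bounded in modulus by its last term. Hence $|\alpha_j^{(l)}(0)|\leq5\eta_j(\epsilon_j/8)^l$, and the Leibniz rule gives $|(\alpha_j^2)^{(l)}(0)|\leq25\eta_j^2(\epsilon_j/4)^l$. Thus
$$
\|\alpha_j\|_{\epsilon_j}\leq6\eta_j,\qquad\|\alpha_j^2\|_{\epsilon_j}\leq26\eta_j^2,\qquad\|h_j-h_{j-1}\|_{\epsilon_j}\leq3\cdot2^{-j}\quad(j\geq2).
$$
Since $|a_\gamma|\leq1$, the choice of $\eta_j$ makes the sum of all the required norms finite. Finally, in the notation of the previous proof, $w_N=h_N$, and $h_N\to H$ pointwise.
\end{proof}

\subsection{The operator}

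Let $R=e^{10}$ and $z\in\T$. Put
$$
T_0=Rz\oplus R\oplus\sqrt R\,A\oplus B,
$$
where the first two summands act on $\C$. Note that $\|T_0\|=R$.

\begin{lemma}\label{half}
Let $u$ be a weak orbit of $T_0$. Then the limit points of $u$ lie in a closed half-plane. If $r>1/R$ and $r\neq1$, then the limit points of $r^nu(n)$ lie on a line.
\end{lemma}

\begin{proof}
Call a real sequence $\{\delta_n\}$ {\it steady} if it is eventually non-negative or eventually non-positive, and $r^n\delta_n$ has a limit in $[-\infty,+\infty]$ for every positive $r\neq1$. The zero sequence is steady. So are sequences asymptotic to $c\rho^n$ with $\rho>0$, and sequences as in Lemma~\ref{tri}(iii). It suffices to find, after multiplying $u$ by a non-zero constant, a steady sequence such that for all $r>1/R$,
\begin{equation}\label{real}
r^{n_i}u(n_i)\to\zeta\ \ \text{with}\ \ n_i\to\infty\quad\text{implies}\quad r^{n_i}\delta_{n_i}\to\re\zeta .
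\end{equation}

We have $u(n)=c(Rz)^n+v(n)$, where $v(n)=c_0R^n+R^{n/2}a(n)+b(n)$ and $a,b$ are admissible. If $|c|\neq|c_0|$, then $r^n|u(n)|\to\infty$ and there is nothing to prove. If $c=c_0=0$, then $\delta_n=\re u(n)$ is steady by Lemma~\ref{tri}. So we may assume that $c_0=|c|=1$. Put $\delta_n=|v(n)|-R^n$. Since $|v(n)-u(n)|=R^n$ and $v(n)\sim R^n$,
$$
\delta_n=|v(n)|-|v(n)-u(n)|=\re\Bigl(u(n)\tfrac{\overline{v(n)}}{|v(n)|}\Bigr)+O\bigl(R^{-n}|u(n)|^2\bigr)
$$
along any subsequence on which $u(n)=o(R^n)$. This gives (\ref{real}).

To see that $\{\delta_n\}$ is steady, write $a=a'+ia''$ and $b=b'+ib''$ with real admissible series. Then $\delta_n(|v|+R^n)=|v|^2-R^{2n}$, where $|v|+R^n\sim2R^n$ and
$$
|v|^2-R^{2n}=2R^{3n/2}a'+R^n(a'^2+a''^2+2b')+2R^{n/2}(a'b'+a''b'')+b'^2+b''^2 .
$$
Recall that $a,b=O(e^n)$ and $R^{1/2}=e^5$. We apply Lemma~\ref{tri} in four cases.
\begin{itemize}\itemsep=-2pt
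\item If $a'\neq0$, then $\delta_n\sim R^{n/2}a'(n)$.
\item If $a'=0$ and $w=a''^2+2b'$ is not identically zero on $\Z_+$, then $\delta_n\sim w(n)/2$.
\item If $a'$ and $w$ vanish and $a''b''\neq0$, then $\delta_n\sim R^{-n/2}a''(n)b''(n)$.
\item In the remaining case, $|v|^2-R^{2n}=b'^2+b''^2$, which is zero or asymptotic to some $c\rho^n$.
\end{itemize}
In each case $\{\delta_n\}$ is steady.
\end{proof}

Let $T=-T_0$. The weak orbits of $T^2=T_0^2$ are subsequences of weak orbits of $T_0$. By Lemma~\ref{half}, none of them is dense. For $r>1/R$ with $r\neq1$, the limit points of each weak orbit of $rT$ lie on two lines. For $r\leq1/R$, the operator $rT$ is power bounded. All this holds for every $z\in\T$.

It remains to choose $z$ so that $T$ has a dense weak orbit. We use a category argument like the one in \cite[Proposition~1.16]{sh}. Take $a$ and $b$ from Lemma~\ref{design}, and put
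$$
v(n)=R^n+i\sqrt2\,R^{n/2}a(n)+b(n).
$$
This sequence does not depend on $z$, and $|v(n)|^2=R^{2n}+2R^nH(n)+b(n)^2$. Fix a parity and a disk $O$ centred at a point $\zeta$ with $\re\zeta>0$. Choose $n_i\to\infty$ of that parity with $H(n_i)\to\re\zeta$. Then
$$
|v(n_i)-\zeta|-R^{n_i}=H(n_i)-\re\zeta+o(1)\to0 .
$$
So for large $i$ there is $\xi_i\in\T$ with $v(n_i)-R^{n_i}\xi_i\in O$.

Consider the set of $z\in\T$ such that $v(n)-(Rz)^n\in O$ for some $n$ of the given parity. It is open. It is also dense, since it contains all $n_i$-th roots of $\xi_i$. By the Baire theorem, there is $z$ for which both the even and the odd terms of $u(n)=v(n)-(Rz)^n$ approximate every point of the right half-plane. For this $z$, the weak orbit $(-1)^nu(n)$ of $T$ is dense in $\C$.

Let $(x,f)$ be a pair giving this weak orbit. Replacing $x$ by a multiple of some $T^nx$, we may assume that $f(x)=1$. Choose an equivalent inner product in which $x$ is a unit vector orthogonal to $\ker f$. Then $T$ is numerically hypercyclic, and the assertions about $T^2$ and $rT$ are unaffected. This proves Theorem~\ref{cex}. \qed

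\section{Further comments and open questions}\label{s6}

The first example shows that eigenvalues and Jordan structure do not determine weak numerical hypercyclicity once $\E(T^*)$ is infinite.

\begin{example}\label{jordan}
Let $z\in\T$ have infinite order. For $s\in\{1,\frac12\}$, let $T_s$ be the orthogonal sum of the matrices
$$
z^q\begin{pmatrix}1&s^q\\0&1\end{pmatrix},\qquad q\in\Z_+ .
$$
Then $T_1$ is weakly numerically hypercyclic and $T_{1/2}$ is not.
\end{example}

\begin{proof}
For every $c\in\ell^1(\Z_+)$, the sequence $\phi_n(c)=n\sum_qc_qz^{qn}$ is a weak orbit of $T_1$. The functionals $\phi_n/n$ have norm $1$ and mutual distances $2$. By (\ref{baire}.2), one of these weak orbits is dense.

Each weak orbit of $T_{1/2}$ is $nF(z^n)+O(1)$, where $F$ is holomorphic in $\{|\zeta|<2\}$. We may assume that $F\neq0$, and we argue as in \cite[Lemma~7.2]{sh}. A limit point of $nF(z^n)$ is approached along a subsequence on which $z^n$ tends to one of the finitely many zeros $\zeta\in\T$ of $F$. If this zero has order $k$, the limit point lies on the line $F^{(k)}(\zeta)(i\zeta)^k\R$. So the limit points of the weak orbit form a thin set.
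\end{proof}

The operator $T_{1/2}^*$ is not the direct sum of an algebraic operator and a power bounded one. So without the finiteness assumption, (\ref{main}.1) does not imply (\ref{main}.2). The operator $T_0$ of Section~\ref{s5} shows that it does not imply (\ref{main}.3) either.

\begin{example}\label{dual}
Let $F$ be the forward shift on $\ell^1(\N)$, and define $T$ on $\C\oplus\ell^1(\N)$ by $T(c,x)=(c+\sum_kx_k,Fx)$. Then $\E(T)=\varnothing$, although $T$ is neither power bounded nor weakly numerically hypercyclic.
\end{example}

\begin{proof}
Since $F$ has no eigenvalues, every generalized eigenvector of $T$ lies in $\C\oplus\{0\}$ and is fixed by $T$. Also $T^n(c,x)=(c+n\sum_kx_k,F^nx)$. So $T$ is not power bounded, and each of its weak orbits is bounded or tends to infinity.
\end{proof}

When $\E(T^*)$ is infinite, we have the necessary conditions of Theorem~\ref{gen} for the absence of dense weak orbits, but no characterization. We also do not extend to $\C^n$ the description in \cite[Theorem~1.13]{sh} of the numerically hypercyclic and strongly numerically hypercyclic operators on $\C^2$. Our counterexamples are not normal, and the operator of Theorem~\ref{cex} has infinitely many eigenvalues outside the closed unit disk. This leaves the following questions.

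\begin{question}
Does the conclusion of Corollary~\ref{pow} hold for all weakly numerically hypercyclic normal operators?
\end{question}

\begin{question}
Let $T\in\WNH(X)$ and $r(T)=1$. Must $T^2$ be weakly numerically hypercyclic?
\end{question}

\begin{thebibliography}{9}\itemsep=-1pt

\bibitem{bi} O.~Benchiheb and S.~Ivkovi\'c, {\it On topological numerical transitivity, C*-transitivity and generalizations}, arXiv:2608.29436.

\bibitem{bbmp} T.~Berm\'udez, A.~Bonilla, V.~M\"uller and A.~Peris, {\it Ces\`aro bounded operators in Banach spaces}, arXiv:1706.03638.

\bibitem{dsw} W.~Desch, W.~Schappacher and G.~F.~Webb, {\it Hypercyclic and chaotic semigroups of linear operators}, Ergodic Theory Dynam. Systems {\bf17} (1997), 793--819.

\bibitem{efhn} T.~Eisner, B.~Farkas, M.~Haase and R.~Nagel, {\it Operator theoretic aspects of ergodic theory}, Springer, 2015.

\bibitem{gp} K.-G.~Grosse-Erdmann and A.~Peris, {\it Linear chaos}, Springer, 2011.

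\bibitem{kps} S.~G.~Kim, A.~Peris and H.~G.~Song, {\it Numerically hypercyclic operators}, Integral Equations Operator Theory {\bf72} (2012), 393--402.

\bibitem{sh} S.~Shkarin, {\it On numerically hypercyclic operators}, arXiv:1302.2483.

\end{thebibliography}

\end{document}
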